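# Three-dimensional representation of the many-body quantum state without trajectory labels

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the wavefunction of $n$ interacting particles may be derived, exactly and at every time, from a single one-body wave in three-dimensional space scattered by a field of classical oscillators. The five real fields involved carry no labels and obey local equations that are the same for every $n$ and every interaction. The result covers all square-integrable states and includes Coulomb forces. Many field configurations represent the same state, and we prove that some such redundancy is unavoidable. For coupled particles in variable traps, finitely many smooth fields that are functions of the state and obey local equations either have at least $3n$ arguments or fail to distinguish between states.

## 1 Motivation for a label-free conception of the quantum state

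The quantum theory of several particles is assembled from three-dimensional parts. Each particle has its own Laplacian, the forces depend on distances, and the fields that control a system are applied in the laboratory. Yet the wavefunction on which these parts act has $3n$ arguments. The founders of wave mechanics hoped to replace it by waves in physical space (for the history see [3]).

Holland [1] obtained such a replacement from his trajectory formulation [2]. The state becomes $n$ families of paths in 3-space together with an initial density, and the wavefunction can be derived from $n$ waves in 3-space. However, each family, and each wave, depends on the labels of all the particles. The $3n$ variables have moved from the arguments to the labels.

Other exact constructions pay a comparable price. Norsen [3] assigns each particle its conditional wavefunction and adds infinitely many further fields, assuming the state to be analytic. Norsen, Marian and Oriols [4] truncate such a hierarchy, and thereby depart from quantum mechanics. Stoica [5] uses fields with infinitely many components, and Waegell [6] infinitely many fluids. Stochastic methods obtain the state by averaging over an ensemble of one-body waves [7,8] or random fields [9]. In each exact scheme, a point of space is accompanied by an index of infinite range.

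We are led to ask whether the index can be dropped. *Can the wavefunction be derived from finitely many fields, each depending only on a point of 3-space and the time, that obey closed differential equations?* The question needs some care, since the entire future of a known solution could be stored in a field and read off as time passes. We therefore require that the data for the state be prepared without knowledge of the Hamiltonian, and the data for the interaction without knowledge of the state. We also require that the representation survive the application of external potentials chosen after the preparation.

The answer is yes, and one wave and one oscillator field suffice for any number of particles (Section 3). The representation is highly redundant. In Section 4 we prove that a smooth local description with fewer than $3n$ arguments must be redundant, and by more than finitely many variables. This gives a precise form to the irreducibility of configuration space asserted in [1], and shows that no finite choice of fields closes the hierarchy of [3,4] exactly. As far as we know, both results are new.

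The idea of resolving an interacting evolution into products of one-body evolutions comes from the stochastic methods [7,8], and the convergence argument for our product formula is the standard one associated with Chernoff [10]. Section 4 adapts the Lie-algebraic method by which Hazewinkel, Marcus and Sussmann excluded finite-dimensional filters for the cubic sensor [11], and combines it with Bernstein's inequality [12]. We consider spinless particles and propose no interpretation of the fields.

## 2 Transformation of Schrödinger's equation into one-body equations

We set $\hbar=1$ and absorb the masses into the coordinates $X=(x_1,\dots,x_n)$. For $t\ge0$ the wavefunction obeys

$$i\frac{\partial\psi}{\partial t}=\Big[-\tfrac12\sum_{r=1}^n\Delta_r+V(X)+v(X,t)\Big]\psi,\qquad v(X,t)=\sum_{r=1}^n v_r(x_r,t).\tag{2.1}$$

We call $V$ *admissible* if it is real and locally square-integrable and $-\frac12\Delta+V$ is essentially self-adjoint on $C_c^\infty(\mathbb R^{3n})$. Coulomb systems, with or without fixed nuclei, are admissible, and so is every non-negative locally square-integrable $V$ [13, Theorems X.16 and X.28]. The external potentials $v_r$ are real and continuously differentiable as maps from $t$ into $L^\infty$, with $\|v_r\|_\infty+\|\partial_tv_r\|_\infty\le M_v$ for some constant $M_v$. Unmarked norms are $L^2$ norms or the associated operator norms.

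For a bounded real potential $u$ on any Euclidean space, let $U[u](t,s)$ be the unitary propagator of $-\frac12\Delta+u$, and put $U[u](t)=U[u](t,0)$. Duhamel's formula reads

$$U[u](t,s)-U[u'](t,s)=-i\int_s^tU[u](t,t')\,(u-u')(t')\,U[u'](t',s)\,dt'.\tag{2.2}$$

Suppose $u$ is continuously differentiable in $t$ with $\|u\|_\infty+\|\partial_tu\|_\infty\le M$. The propagator then preserves $H^2$ [13, Theorem X.70]. The energy of a solution $\phi$ changes at a rate at most $M\|\phi\|^2$, and $\||x|\phi\|$ at a rate at most $\|\nabla\phi\|$. Hence, for $t\le T$,

$$\|U[u](t)g\|_{H^1}\le C\|g\|_{H^1},\qquad \big\||x|\,U[u](t)g\big\|\le C\big(\|g\|_{H^1}+\||x|g\|\big),\tag{2.3}$$

where $C$ depends only on $M$ and $T$. No spatial derivative of $u$ enters.

We also need a short-time estimate. The inequality $|e^{-isp^2/2}-1|\le s^{1/2}|p|$ and (2.2) give $\|U[u](t+s,t)g-g\|\le Cs^{1/2}\|g\|_{H^1}$ for $0\le s\le1$. Multiplication by a real $f\in C_c^\infty$ is bounded on $H^1$, so a second use of (2.2) gives

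$$\big\|\big(U[u+f]-U[u]\big)(t+s,t)\,g+isfg\big\|\le Cs^{3/2}\|g\|_{H^1},\tag{2.4}$$

with $C$ depending only on $\|u\|_\infty$ and $\|f\|_{C^1}$.

An *oscillator field* is a smooth complex function on 3-space evolving as $\xi(x,t)=\xi(x,0)e^{i\Omega(x)t}$, with $\Omega$ smooth and real. We call it *weak to order $m$* if $|\xi|(1+|\Omega|)^2\le1$ and all spacetime derivatives of $\xi$ of order at most $m$ are bounded by 1 for $t\le m$. A compactly supported oscillator field becomes weak to order $m$ on multiplication by a small enough constant.

Fix once and for all a sequence of products $\prod_rf_{ar}(x_r)$, $a=1,2,\dots$, with real $f_{ar}\in C_c^\infty(\mathbb R^3)$, whose span is dense in $L^2(\mathbb R^{3n})$. Let $\mathcal W_m$ be the set of potentials

$$W(X)=\sum_{a=1}^m\beta_a\prod_{r=1}^nf_{ar}(x_r),\qquad -m\le\beta_a\le m.\tag{2.5}$$

Let $\Pi_m$ project onto the products of Hermite functions of total degree at most $m$.

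*Lemma of separation*: For each $m$ there are an integer $L_m$, a radius $R_m$, numbers $c_l$ and Hermite functions $h_{lr}$ on $\mathbb R^3$ ($l\le L_m$, $r\le n$) with the following property. For every $W\in\mathcal W_m$ there are oscillator fields $(\xi_{lr},\Omega_{lr})$, supported in $|x|<R_m$ and weak to order $m$, such that

$$\Big\|\sum_{l=1}^{L_m}c_l\langle h_l,\psi_0\rangle\bigotimes_{r=1}^nU[\operatorname{Re}\xi_{lr}+v_r](t)\,h_{lr}-U[W+v](t)\,\Pi_m\psi_0\Big\|\le\frac1m\tag{2.6}$$

for all normalized $\psi_0$, all $v$ with $M_v\le m$, and all $t\le m$. Here $h_l=\bigotimes_rh_{lr}$.

*Proof*: All constants and numerical choices below are independent of $W\in\mathcal W_m$, $v$ and $\psi_0$. We absorb $\beta_a$ into $f_{a1}$.

(i) *Removal of the interaction.* Divide $[0,m]$ into equal steps of length $\tau\le1$, and put $t_k=k\tau$. For $0\le s\le\tau$ define

$$S_k(s)=U[v](t_k+s,t_k)+(-i\tau)^{1-n}\sum_{a=1}^m\bigotimes_{r=1}^n\big(U[v_r+f_{ar}]-U[v_r]\big)(t_k+s,t_k).\tag{2.7}$$

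By (2.2) each difference has norm at most $Cs$, so $\|S_k(s)\|\le1+C\tau$. By (2.4) we may replace the differences, one at a time, by $-isf_{ar}$. As operators from $H^1$ to $L^2$ this gives

$$S_k(s)=U[v](t_k+s,t_k)-i\tau(s/\tau)^nW+O(\tau^{3/2}).$$

Applying (2.4) in configuration space gives

$$U[W+v](t_k+s,t_k)=U[v](t_k+s,t_k)-isW+O(\tau^{3/2}).$$

The two operators therefore differ by $O(\tau^{3/2})$ over a whole step and by $O(\tau)$ over part of one.

For $t_k\le t\le t_{k+1}$ put $S(t)=S_k(t-t_k)S_{k-1}(\tau)\cdots S_0(\tau)$. Products of these factors have norm at most $e^{Cm}$, and the exact solution is bounded in $H^1$ by (2.3). Telescoping gives

$$\big\|\big(S(t)-U[W+v](t)\big)\Pi_m\psi_0\big\|\le C\tau^{1/2},\qquad t\le m.\tag{2.8}$$

Fix $\tau$ so that this is at most $1/(2m)$.

Multiplying out (2.7), we have $S_k(s)=\sum_\alpha\gamma_\alpha\bigotimes_rU[u_{\alpha r}+v_r](t_k+s,t_k)$. Each $u_{\alpha r}$ is zero or one of the $f_{ar}$, and the coefficients $\gamma_\alpha$ depend only on $\tau$. Setting $s=0$ shows that $\sum_\alpha\gamma_\alpha=1$. We may thus sum over an index $\alpha$ for every step, including those later than $t$, without changing $S(t)$.

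On expanding $\Pi_m\psi_0$ in Hermite functions, $S(t)\Pi_m\psi_0$ becomes a finite sum of the form in (2.6), with coefficients independent of $t$. In place of each $\operatorname{Re}\xi_{lr}$, however, there stands a potential $u(x,t)$ that is constant in time on each step. It remains to approximate each factor $U[u+v_r](t)h$, within a prescribed error $3\eta$, by a combination of factors of the required kind.

(ii) *Harmonic time dependence.* Replace the indicator function of each step by a real trigonometric polynomial close to it in $L^1(0,m)$. This changes $u$ into

$$\tilde u(x,t)=\operatorname{Re}\sum_{\nu=1}^{J}A_\nu(x)e^{i\omega_\nu t}.$$

The $A_\nu$ are smooth and supported in a fixed ball, with bounds uniform in $W$. By (2.2) we can make the change in the propagator at most $\eta$ in norm.

(iii) *One frequency at each point.* Choose smooth real functions $\theta_1,\dots,\theta_J$ on the line, of period 1 and mean 1, with pairwise disjoint supports. With $x^1$ the first Cartesian coordinate, set

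$$\xi(x,t)=\sum_{\nu=1}^J\theta_\nu(x^1/\epsilon)A_\nu(x)e^{i\omega_\nu t}.\tag{2.9}$$

At most one term is non-zero at each point. So $\xi$ is an oscillator field: take $\Omega$ smooth, supported in a slightly larger ball, and equal to $\omega_\nu$ on the support of the $\nu$th term.

The bounds on $\xi$ and $\partial_t\xi$ do not depend on $\epsilon$. Since $\theta_\nu-1$ has a bounded primitive, an integration by parts gives

$$|\langle g',(\operatorname{Re}\xi-\tilde u)g\rangle|\le C\epsilon\|g'\|_{H^1}\|g\|_{H^1}.$$

Let $\phi=U[\tilde u+v_r]h$ and $\phi_\epsilon=U[\operatorname{Re}\xi+v_r]h$. By (2.3) both are bounded in $H^1$ independently of $\epsilon$. Hence

$$\frac{d}{dt}\|\phi_\epsilon-\phi\|^2=2\operatorname{Im}\langle\phi_\epsilon-\phi,(\operatorname{Re}\xi-\tilde u)\phi\rangle\le C\epsilon.$$

Fix $\epsilon$ so that $\|\phi_\epsilon-\phi\|\le\eta$ for $t\le m$.

(iv) *Weak coupling.* Let $B$ bound $m\sup|\xi|$. Iterating (2.2) shows that the $K$th derivative of $U[\lambda\operatorname{Re}\xi+v_r](t)$ with respect to real $\lambda$ has norm at most $B^K$. Take distinct nodes $\lambda_1,\dots,\lambda_K\in(0,1)$, and let $e_1,\dots,e_K$ be the Lagrange coefficients for extrapolation to $\lambda=1$. The Lagrange remainder formula, applied to real parts of matrix elements, gives

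$$\Big\|U[\operatorname{Re}\xi+v_r](t)-\sum_{k=1}^Ke_k\,U[\lambda_k\operatorname{Re}\xi+v_r](t)\Big\|\le\frac{B^K}{K!}.\tag{2.10}$$

This bound does not depend on the nodes. Choose $K$ to make it at most $\eta$, and then take the nodes so small that each $\lambda_k\xi$ is weak to order $m$.

Each product in the finite sum of step (i) has now changed by at most $(1+3\eta)^n-1$. For small $\eta$ the total change is at most $1/(2m)$. Multiplying out the sums in (2.10) gives (2.6). □

The construction is explicit in $W$. At no stage is the many-body equation solved.

## 3 Representation of the many-body quantum state by a single wave in 3-space

Our fields are a complex wave $\phi(x,t)$, a complex oscillator amplitude $\xi(x,t)$ and a real frequency $\Omega(x,t)$. They obey

$$i\frac{\partial\phi}{\partial t}=-\tfrac12\Delta\phi+(\operatorname{Re}\xi+v^\sharp)\phi,\qquad\frac{\partial\xi}{\partial t}=i\Omega\xi,\qquad\frac{\partial\Omega}{\partial t}=0.\tag{3.1}$$

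To describe $v^\sharp$, fix a unit vector $e$ and give particle $r$ the sequence of *sites*

$$z_{jr}=2^{\,n(j-1)+r}e,\qquad j=1,2,\dots\tag{3.2}$$

The balls of radius $|z_{jr}|/4$ about the sites are disjoint. We put $v^\sharp(x,t)=v_r(x-z_{jr},t)$ in the ball about $z_{jr}$, and $v^\sharp=0$ outside the balls.

Static external potentials may instead be included in $V$. When $v=0$ the system (3.1) is autonomous and Euclidean invariant, and it makes no reference to $n$ or $V$.

*Theorem of representation*: There are an affine map $\psi_0\mapsto\phi_0$ from $L^2(\mathbb R^{3n})$ into $\bigcap_sH^s(\mathbb R^3)$, independent of $V$ and $v$, and for each admissible $V$ smooth initial data $(\xi_0,\Omega)$, independent of $\psi_0$ and $v$, with the following property. For every normalized $\psi_0$ and every $v$, the solutions of (2.1) and (3.1) are related by

$$\psi(x_1,\dots,x_n,t)=\lim_{N\to\infty}\frac1N\sum_{j=1}^Nj^{2n}\prod_{r=1}^n\phi(x_r+z_{jr},t).\tag{3.3}$$

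The limit holds in $L^2$ on each bounded subset of configuration space, uniformly on bounded intervals of time. If $v=0$, all the fields are smooth.

*Proof*: (i) *Approximation of the potential.* The sets $\mathcal W_m$ increase, and their union is dense in the real locally square-integrable functions. Choose $W_m\in\mathcal W_m$ converging to $V$ in that space. Then $-\frac12\Delta+W_m$ converges to $-\frac12\Delta+V$ on the common core $C_c^\infty$. This implies strong resolvent convergence [13, Theorem VIII.25], and hence strong convergence of the unitary groups, uniformly on bounded time intervals [14, Theorem IX.2.16]. Duhamel's formula and Gronwall's inequality extend the convergence to the evolutions with the bounded term $v$ added. Since $\Pi_m\psi_0\to\psi_0$, we have

$$U[W_m+v](t)\,\Pi_m\psi_0\to\psi(t)\tag{3.4}$$

in $L^2$, uniformly on bounded time intervals.

(ii) *The initial data.* For each $m$ take the data of the lemma, with $W=W_m$. Put $g_{l1}=c_l\langle h_l,\psi_0\rangle h_{l1}$, and $g_{lr}=h_{lr}$ for $r>1$. Let $G_m\ge1$ bound $\|g_{lr}\|_{H^m}+\||x|g_{lr}\|$ for all $l$, $r$ and normalized $\psi_0$.

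Divide all sufficiently large integers $j$ into consecutive blocks. Each block has an order $m$ and consists of $L_m$ integers. By repeating each order often enough, we let the orders increase to infinity so slowly that

$$(L_mG_m)^{n+1}\le j^{1/2},\qquad R_m\le2^{j-2}\tag{3.5}$$

whenever $j$ lies in a block of order $m$. This division is independent of $V$, $v$ and $\psi_0$.

If $j$ is the $l$th member of a block of order $m$, put

$$\chi_{j1}=L_mg_{l1},\qquad\chi_{jr}=g_{lr}\quad(r>1),$$

and write $(\xi^{jr},\Omega^{jr})$ for $(\xi_{lr},\Omega_{lr})$. For the finitely many remaining $j$, set all these equal to zero. Define

$$\phi_0(x)=\sum_{j,r}j^{-2}\chi_{jr}(x-z_{jr}),\qquad\xi_0(x)=\sum_{j,r}\xi^{jr}(x-z_{jr},0),\qquad\Omega(x)=\sum_{j,r}\Omega^{jr}(x-z_{jr}).\tag{3.6}$$

By (3.5), $\|\chi_{jr}\|_{H^m}+\||x|\chi_{jr}\|\le j^{1/2}$, so the first series converges in every $H^s$. Since $|z_{jr}|\ge2^j$, the terms of the other two series are supported in the disjoint balls about the sites.

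Thus $\xi=\xi_0e^{i\Omega t}$ and its first two time derivatives are bounded by 1. The potential $u=\operatorname{Re}\xi+v^\sharp$ satisfies the hypothesis of (2.3) with $M=1+M_v$, and $\phi=U[u](t)\phi_0$ exists for all $t\ge0$.

For $t\le T$, any given derivative of $\xi$ is bounded by 1 at all but finitely many sites, and so is bounded. If $v=0$, the Dyson series for $\phi$ therefore converges in every $H^s$, and $\phi$ is smooth.

(iii) *Decoupling of the sites.* Fix $T$ and a radius $\rho$. Let $t\le T$ and let $j$ be so large that $\rho\le2^{j-2}$. Write $\phi=\sum_{j,r}j^{-2}\phi_{jr}$, where $\phi_{jr}$ evolves from $\chi_{jr}(x-z_{jr})$ in the potential $u$. Applying (2.3) with the origin at $z_{jr}$ gives

$$\big\||x-z_{jr}|\,\phi_{jr}(t)\big\|\le Cj^{1/2}.$$

The ball of radius $\rho$ about $z_{jr}$ lies at a distance at least $2^{j-2}$ from every other site. On that ball the other terms of $\phi$ therefore have total norm at most

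$$C2^{-j}\sum_{j'}j'^{-3/2}\le C'2^{-j}.$$

Moreover, $u(x+z_{jr},t)$ equals $\operatorname{Re}\xi^{jr}+v_r$ for $|x|<2^{j-2}$, and both potentials are bounded by $M$. By (2.2) and (2.3),

$$\big\|\phi_{jr}(\cdot+z_{jr},t)-U[\operatorname{Re}\xi^{jr}+v_r](t)\chi_{jr}\big\|\le Cj^{1/2}2^{-j}.$$

Combining the two estimates,

$$\big\|j^2\phi(\cdot+z_{jr},t)-U[\operatorname{Re}\xi^{jr}+v_r](t)\chi_{jr}\big\|_{L^2(|x|<\rho)}\le Cj^22^{-j}.\tag{3.7}$$

On the set where all $|x_r|<\rho$, the $j$th term of (3.3) thus differs in norm from

$$P_j(t)=\bigotimes_{r=1}^nU[\operatorname{Re}\xi^{jr}+v_r](t)\chi_{jr}$$

by at most $Cj^{2+n/2}2^{-j}$. These errors are summable and do not affect the mean.

(iv) *The mean.* Over a complete block of order $m\ge\max(T,M_v)$, the mean of the $P_j(t)$ is the sum in (2.6). It therefore tends to $\psi(t)$ as $m\to\infty$, by (3.4). The finitely many blocks of lower order do not affect the limit.

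An incomplete last block among $j\le N$ has at most $L_m\le N^{1/2}$ members, and their total norm is at most $L_m^2G_m^n\le N^{1/2}$. Hence $N^{-1}\sum_{j\le N}P_j(t)\to\psi(t)$ uniformly for $t\le T$, which proves (3.3). □

Thus *the wavefunction of an $n$-body system is an $n$-point correlation of one wave in 3-space*. Formula (3.3) uses the wave at the single instant $t$, and is the same at all times and for all Hamiltonians.

If one prefers a wave for each particle, as in [1], put $\phi^{(r)}=\sum_jj^{-2}\phi_{jr}$. Each $\phi^{(r)}$ solves the first equation in (3.1), and the same proof gives (3.3) with $\phi^{(r)}$ in the $r$th factor. These waves have no labels. Every term of (3.3) is a product, so entanglement is expressed by the way the shapes of the waves vary together from one set of sites to the next.

The construction has clear limitations. It lays out a sequence of improving approximations at increasing distances, and the equality in (3.3) holds in the limit. No efficiency is claimed. The limit is unaffected by the values of $\phi$ in any bounded region, so infinitely many waves represent the same state. A time-dependent external potential must be applied at all the sites of the particle concerned. Finally, although the equations are local, the rule (3.3) is not, and we make no claim to evade Bell's theorem.

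## 4 Irreducibility of configuration space

It is natural to hope for a more economical scheme, in which the fields are functions of the current state and perhaps of a few further variables, such as the particle positions. We now show that no smooth local scheme of this kind exists, even for a small family of Hamiltonians.

Put $D=3n$ and let $\mathcal S$ be the Schwartz space on $\mathbb R^D$. Consider

$$H_v=-\tfrac12\Delta+\sum_{r<s}\kappa_{rs}\,x_r\cdot x_s+\sum_rv_r(x_r).\tag{4.1}$$

The real couplings $\kappa_{rs}$ are fixed, and the non-zero ones connect all the particles. In this section the traps $v_r$ are real polynomials of degree at most four. They range over some non-empty open set of such $n$-tuples, for instance the small perturbations of $v_r=|x_r|^4$.

A *description* is a smooth map $F(\psi,Q,x)\in\mathbb R^K$, the same for all $v$, defined on an open set of triples with $0\ne\psi\in\mathcal S$, $Q\in\mathbb R^q$ and $x\in\mathbb R^d$. Smooth means that all iterated real directional derivatives exist and are jointly continuous. The dependence on $\psi$ may be nonlinear and nonlocal.

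The additional variables $Q$ may mark finitely many points $y_1(Q),\dots,y_J(Q)$ of $\mathbb R^d$, depending smoothly on $Q$. We assume that $(\psi,Q,y_k(Q))$ is in the domain whenever $(\psi,Q,x)$ is. Write $[F]_\sigma(x)$ for the list of $x$-derivatives of $F$ of order at most $\sigma$, and $[F]_\sigma(y)$ for these lists at all the marked points.

The description is *closed and local* if for each $v$ there are an order $\sigma$ and smooth functions $B_v(Q,[F]_\sigma(y))$ and $G_v$ such that

$$\partial_\psi F[-iH_v\psi]+B_v\cdot\partial_QF=G_v\big(x,Q,[F]_\sigma(x),[F]_\sigma(y)\big).\tag{4.2}$$

This says that when $\psi$ obeys Schrödinger's equation and $\dot Q=B_v$, the fields obey $\partial_tF=G_v$. Their law may involve derivatives of the fields at the positions of distant particles, as it does in [3,4].

*Theorem of irreducibility*: If $d<3n$, every closed local description satisfies

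$$\partial_\psi F[\chi]=0\qquad\text{for all }\chi\in\mathcal S\text{ orthogonal to }\psi.\tag{4.3}$$

In particular, if $F$ is defined for all non-zero $\psi$, it depends on $\psi$ only through $\|\psi\|$. The bound is sharp, since for $d=3n$ the description $F=\psi$ is closed and local.

*Proof*: We count, in two ways, the linear functionals of the state that the dynamics generates from one field value.

(i) *Generation of the polynomial operators.* Choose finitely many traps that affinely span the space of all traps. The real span of their Hamiltonians contains $H_0$ and all one-body polynomials of degree at most four. Let $\mathfrak g$ be the Lie algebra they generate under the bracket $-i[\,\cdot,\cdot\,]$.

Identify real polynomials in $(x,p)$ with symmetrically ordered operators. The bracket is then the Poisson bracket plus real terms of lower degree. It is exactly the Poisson bracket when one argument has degree at most two.

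Let $a,b,c$ index the $D$ coordinates. The brackets of $H_0$ with $x_a$ and $x_a^2$ give $p_a$ and $x_ap_a$. The maps $\{x_ap_a,\cdot\}$ act diagonally on monomials, and the monomials of $H_0$ have distinct joint eigenvalues. So each of those monomials lies in $\mathfrak g$. We thus have every $p_a^2$ and, using the one-body terms too, the products $x_ax_b$ along the edges of a connected graph on the $D$ indices. For distinct indices,

$$\{x_ax_b,p_b^2\}=2x_ap_b,\qquad\{x_bx_c,x_ap_b\}=x_ax_c,\qquad\{x_ap_b,p_a^2\}=2p_ap_b.$$

It follows that $\mathfrak g$ contains all quadratics.

The homogeneous cubics in $\mathfrak g$ are therefore invariant under the symplectic group, which acts transitively on non-zero linear forms $l(x,p)$. As $x_a^3\in\mathfrak g$, all the cubes $l^3$ lie in $\mathfrak g$, and they span the cubics.

In every degree the powers of linear forms span the homogeneous polynomials. If $\{l,l'\}=1$, then $\{l^3,l^{k-1}l'\}=3l^{k+1}$. So one further bracket with a cubic raises the attainable degree by one. By induction, every symmetric polynomial operator of degree at most $L\ge1$ is a linear combination of brackets of at most $CL$ of the chosen Hamiltonians.

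(ii) *Upper bound.* Fix a point $(\psi,Q,x_0)$ of the domain, and let $f$ be a component of $F(\cdot,\cdot,x_0)$. Let $\mathcal A_k$ consist of the smooth functions of $Q$, $[F]_k(x_0)$ and $[F]_k(y)$, regarded as functions on a neighbourhood of $(\psi,Q)$. Their derivatives with respect to $\psi$, at the fixed point, form a space $\Lambda_k$ of real-linear functionals on $\mathcal S$. By the chain rule,

$$\dim\Lambda_k\le K(J+1)(k+1)^d.\tag{4.4}$$

Let $\sigma\ge1$ bound the orders for the chosen traps, and let $Y_v$ be the vector field $(-iH_v\psi,B_v)$. Differentiating (4.2) in $x$ shows that $Y_v\mathcal A_k\subset\mathcal A_{k+\sigma}$.

By (i), for each symmetric polynomial operator $A$ of degree at most $L$, some linear combination of brackets of the $Y_v$ has the form $Y=(-iA\psi,b)$ and maps $\mathcal A_0$ into $\mathcal A_{CL\sigma}$. Both $Yf$ and the components of $b=YQ$ lie in $\mathcal A_{CL\sigma}$.

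Suppose now that $A\psi=0$ at the fixed point. Differentiating $Yf=\partial_\psi f[-iA\psi]+b\cdot\partial_Qf$ in the direction $\chi$, we obtain

$$\partial_\psi f[-iA\chi]=\partial_\psi(Yf)[\chi]-\partial_\psi b[\chi]\cdot\partial_Qf-b\cdot\partial_Q\partial_\psi f[\chi].\tag{4.5}$$

The second derivative of $f$ in $\psi$ has dropped out because $A\psi=0$. As functionals of $\chi$, the first two terms on the right lie in $\Lambda_{CL\sigma}$. The last lies in a fixed space of dimension at most $q$.

Write $\partial_\psi f=\operatorname{Re}\mu$ with $\mu$ complex-linear, and recall that a complex-linear functional is determined by its real part. Let $E_L$ be the complex span of the functionals $\mu A$, where $A$ is symmetric, has degree at most $L$, and annihilates $\psi$. Then (4.4) and (4.5) give

$$\dim E_L\le C'L^d.\tag{4.6}$$

(iii) *Bernstein's inequality.* Let $\mathcal B_L$ be the space of all complex polynomial operators of degree at most $L$. For any non-zero linear functional $\nu$ on $\mathcal S$,

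$$\dim(\nu\mathcal B_{2L})\ge(\dim\mathcal B_L)^{1/2}\ge L^D/\sqrt{(2D)!}.\tag{4.7}$$

This is Bernstein's inequality [12], and we recall Joseph's short proof [15, Chapter 9]. We claim that $\nu\mathcal B_Lw\ne0$ whenever $0\ne w\in\mathcal B_L$. This is clear if $w$ is a scalar. Otherwise some $g\in\{x_a,p_a\}$ has $0\ne[g,w]\in\mathcal B_{L-1}$. Then $\nu\mathcal B_Lw=0$ would imply $\nu\mathcal B_{L-1}[g,w]=0$, and the claim follows by induction on $L$.

Right multiplication therefore embeds $\mathcal B_L$ in the space of linear maps from $\nu\mathcal B_L$ to $\nu\mathcal B_{2L}$. Since $\dim\mathcal B_L=\binom{L+2D}{2D}$, this gives (4.7).

(iv) *Lower bound.* Suppose first that $\psi$ and $\chi$ are orthogonal finite combinations of Hermite functions, and that $\mu(\chi)\ne0$. Let $\mathcal N$ be the oscillator number operator and $h_0$ its ground state. Let $M\ge1$ bound the degrees occurring in $\psi$. Write $\chi=\Gamma h_0$, where $\Gamma$ is a polynomial in the raising operators, and put

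$$Z=\prod_{k=1}^M(\mathcal N-k)\,\Gamma^\dagger,\qquad P=\prod_{k=0}^M(\mathcal N-k).$$

The vector $\Gamma^\dagger\psi$ has degree at most $M$, and it is orthogonal to $h_0$ because $\langle\chi,\psi\rangle=0$. Hence $Z\psi=0$, and clearly $P\psi=0$. Also $Z^\dagger h_0=(-1)^MM!\,\chi$, so the functional $\nu=\mu Z^\dagger$ is non-zero.

For any $w\in\mathcal B_{2L}$, both $Z^\dagger wP$ and its adjoint annihilate $\psi$. So $Z^\dagger wP=A_1+iA_2$, where $A_1$ and $A_2$ are symmetric, annihilate $\psi$, and have degree at most $2L+L_0$ for a fixed $L_0$. Thus $\nu\mathcal B_{2L}P\subset E_{2L+L_0}$.

The range of $P$ on $\mathcal S$ consists of the functions orthogonal to all Hermite functions of degree at most $M$, and has finite codimension $k_0$. Composition with $P$ therefore lowers the dimension of a space of functionals by at most $k_0$. By (4.7),

$$\dim E_{2L+L_0}\ge L^D/\sqrt{(2D)!}-k_0.$$

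For $d<D$ and large $L$ this contradicts (4.6). Hence $\mu(\chi)=0$.

For general orthogonal $\psi$ and $\chi$, truncate both Hermite series and subtract from the second truncation its component along the first. The resulting pairs converge to $(\psi,\chi)$ in $\mathcal S$, and continuity gives (4.3).

Finally, if $\chi$ is orthogonal to $\psi$ and has the same norm, the arc $\psi\cos\theta+\chi\sin\theta$ is everywhere orthogonal to its tangent, so $F$ is constant along it. Any two vectors of equal norm are joined by such arcs to a third vector orthogonal to both. □

The conclusion is stronger than a failure to represent the whole state: *a closed local description with fewer than $3n$ arguments cannot represent any part of it*. Conditional wavefunctions violate (4.3). So, whatever finite set of smooth fields is added to them, the hierarchy of [3,4] cannot be closed exactly in the form (4.2).

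The coupling between the particles is needed. Without it the one-body density matrices, which have six arguments for any $n$, form a closed local description. The theorem does not address laws that contain spatial integrals. It is consistent with Section 3 because the wave $\phi(t)$ is not required to be a function of $\psi(t)$ and finitely many other variables.

## 5 Identical particles

The theorem of representation applies unchanged to identical particles, with $V$ and $v$ symmetric. The sites distinguish the particles in each term of (3.3), while the limit has the symmetry of the initial state. The symmetry can also be displayed term by term. For an antisymmetric state, applying the antisymmetrizer to (3.3) gives

$$\psi(x_1,\dots,x_n,t)=\lim_{N\to\infty}\frac1N\sum_{j=1}^N\frac{j^{2n}}{n!}\det\big[\phi(x_r+z_{js},t)\big]_{r,s=1}^n.\tag{5.1}$$

For a symmetric state the determinant becomes a permanent. An interacting fermionic wavefunction is thus a limit of weighted means of Slater determinants, all formed from translates of one wave.

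Our proof of irreducibility varies the traps of the particles separately. We have not extended it to identical particles, or to a fixed Coulomb interaction.

## 6 Conclusion

The labels in the trajectory representation, and the infinite families of fields in its alternatives, can be dispensed with. One Schrödinger wave and one field of oscillators in 3-space determine the state of any number of interacting particles at all times. The price is redundancy, since the fields contain far more than the state. For coupled particles in variable traps this price cannot be avoided by a better choice of smooth local fields. If the fields are functions of the state and of finitely many other variables, the least number of arguments they can have while distinguishing states is exactly $3n$.

[1] P. Holland, Three-dimensional representation of the many-body quantum state, arXiv:1808.07406 (2018)

[2] P. Holland, *Ann. Phys. (NY)* 315, 505 (2005)

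[3] T. Norsen, *Found. Phys.* 40, 1858 (2010); arXiv:0909.4553

[4] T. Norsen, D. Marian and X. Oriols, *Synthese* 192, 3125 (2015); arXiv:1410.3676

[5] O.C. Stoica, *Phys. Rev. A* 100, 042115 (2019); arXiv:1906.12229. See also arXiv:2111.14604

[6] M. Waegell, Toward local Madelung mechanics in spacetime, arXiv:2310.18857 (2023)

[7] I. Carusotto, Y. Castin and J. Dalibard, *Phys. Rev. A* 63, 023606 (2001)

[8] O. Juillet and Ph. Chomaz, *Phys. Rev. Lett.* 88, 142503 (2002)

[9] A. Khrennikov, Demystification of quantum entanglement, arXiv:0905.4791 (2009)

[10] P.R. Chernoff, *J. Funct. Anal.* 2, 238 (1968)

[11] M. Hazewinkel, S.I. Marcus and H.J. Sussmann, *Systems Control Lett.* 3, 331 (1983)

[12] I.N. Bernstein, *Funct. Anal. Appl.* 6, 273 (1972)

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, vols. I and II (Academic Press, New York, 1980 and 1975)

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd edn. (Springer, Berlin, 1976)

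[15] S.C. Coutinho, *A Primer of Algebraic D-modules* (Cambridge University Press, Cambridge, 1995)
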